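\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Erd\H{o}s--Hajnal Property for Chains\\ and a Family of Leaf Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain is a graph whose vertices can be ordered so that each has the next
as its only later neighbour or its only later nonneighbour. We prove that
every chain has the Erd\H{o}s--Hajnal property, extending the recent theorem
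for paths. We also prove that a certain way of adding a leaf preserves the
property. This places the six-vertex graph of Tran and Nguyen in an infinite
family of prime Erd\H{o}s--Hajnal graphs, and settles a further six-vertex
case, the half graph.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $\hom(G)$ for the largest order of a clique or stable set in a graph
$G$, and call $G$ \emph{$H$-free} if it contains no induced copy of $H$.
A graph $H$ is \emph{Erd\H{o}s--Hajnal} if there is $c>0$ such that
\[
                 \hom(G)\geq |G|^c
\]
for all $H$-free graphs $G$. Erd\H{o}s and Hajnal~\cite{EH} conjectured that
every graph has this property. For general $H$, the best bound we know of is
$2^{c\sqrt{\log|G|\log\log|G|}}$, due to Buci\'c, Nguyen, Scott, and
Seymour~\cite{BNSS}.

The property passes to complements and induced subgraphs, and it survives
substitution~\cite{APS}. The problem therefore concerns prime graphs, those
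not obtainable by substitution from smaller graphs. The five-vertex case was
completed by the theorems on the bull~\cite{CS}, on $C_5$~\cite{CSSS}, and on
$P_5$~\cite{NSS7}. Nguyen, Scott, and Seymour~\cite{NSS4} found the first
infinite family of prime examples, using a closure theorem that needs a leaf
in both the graph and its complement.

\subsection{Recent cases and the contribution of this paper}

Huang, Ju, and Zhou~\cite{HJZ} settled two six-vertex graphs beyond that
closure theorem, called $E$ and the Bird. Tran and Nguyen~\cite{TN} settled a
third, the graph $F$ with
\[
                 E(F)=\{ab,bc,cd,de,af,bf,df\}.
\]
In October 2026 the conjecture was proved for all paths, independently by
Huang, Zhou, and Zhou~\cite{HZZ} and by Nguyen~\cite{Nguyen}; the latter
paper reports a further proof by a team at Google. Nguyen also treated the
subdivided claw $S_{1,2,t}$, with legs of lengths $1,2,t$, and the graph
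$S'_{1,2,t}$ obtained by joining the first vertices of its first two legs.
For $t=2$ these are $E$ and the Bird.

\begin{definition}
A \emph{chain} is a graph with an ordering $(c_1,\ldots,c_n)$ of its vertices
such that, for each $i<n$, the vertex $c_{i+1}$ is either the only neighbour
or the only nonneighbour of $c_i$ in $\{c_{i+1},\ldots,c_n\}$.
\end{definition}

Chains were introduced, in the reverse order, by Chudnovsky, Kim, Oum, and
Seymour~\cite{CKOS}, as one of the unavoidable families of induced subgraphs
of large prime graphs. The adjacencies of the $n-1$ pairs $c_ic_{i+1}$ may be
chosen freely, and they determine the chain. Taking them all to be edges
gives a path. The graphs $S_{1,2,t}$ and $S'_{1,2,t}$ are chains as well:
list the third leg towards the centre, then the centre, then the second leg
from its far end, and finally the first leg. For a new example, attach a
pendant path with at least two edges to an end of $\overline{P_m}$, where
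$m\geq5$.

For $n\geq5$, let $F_n$ be the complement of the path $p_1\cdots p_n$
together with a leaf adjacent to $p_2$. These graphs are prime
\cite[Lemma~2.1]{TN} and are not chains, and $F_5=F$. Finally, let $A$ be
the six-vertex half graph, with
\[
                 E(A)=\{ab,bc,cd,da,ae,bf\}.
\]

\begin{table}[ht]
\centering\small
\caption{The Erd\H{o}s--Hajnal cases proved here.}
\vspace{6pt}
\begin{tabularx}{\textwidth}{@{}lX@{}}
\toprule
\textbf{Graphs} & \textbf{Earlier status, to our knowledge}\\
\midrule
All chains & Known for paths~\cite{HZZ,Nguyen}, for $S_{1,2,t}$ and
 $S'_{1,2,t}$~\cite{Nguyen}, and for the chains obtainable from known cases
 by the operations in~\cite{APS,NSS4}.\\
$F_n$, $n\geq5$ & Known for $n=5$~\cite{TN}.\\
$A$ & Open.\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Main theorems and proof strategy}

\begin{theorem}\label{thm:chain}
Every chain is Erd\H{o}s--Hajnal.
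\end{theorem}

\begin{theorem}\label{thm:leaf}
Let $r$ be a leaf of a graph $H$, with neighbour $u$. Suppose that $u$ has
exactly two nonneighbours, and that there is exactly one nonedge between
these two vertices and $N(u)\setminus\{r\}$. If $H-r$ is Erd\H{o}s--Hajnal,
then so is $H$.
\end{theorem}

\begin{corollary}\label{cor:main}
The graph $A$ and all the graphs $F_n$ are Erd\H{o}s--Hajnal. More generally,
so is every graph obtained from a chain in which $c_1c_2,c_2c_3,c_3c_4$ are
nonedges by adding a leaf adjacent to $c_2$.
\end{corollary}

The proofs do not assume the results for paths or for $F$. They use the
iterative sparsification of Nguyen, Scott, and Seymour~\cite{NSS4}, and have
two stages, as in~\cite{NSS7,HJZ,TN,HZZ,Nguyen}. The first stage finds many
large blocks that are pairwise almost complete or almost anticomplete. The
second shows that, if a vertex is mixed on many of the blocks, then their
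pattern has a large clique or stable set.

Nguyen~\cite{Nguyen} carried out the first stage for paths, by a Gy\'arf\'as
path argument. For chains we use an induction in the same spirit, phrased
for arbitrary set systems. In the second stage, a mixed vertex may have very
few neighbours or nonneighbours in each block, and the graph on these
exceptional vertices need not resemble the pattern. Huang, Zhou, and
Zhou~\cite{HZZ} controlled this graph for paths by a Ramsey argument that
shifts along the path. A general chain has no such symmetry. Our main new
step is to prove a stronger statement about \emph{two} graphs on one vertex
set, in which the first vertex of the chain is read in one graph and the
rest in the other. This statement supports an induction on the chain.

For Theorem~\ref{thm:leaf}, we start from an equipped comb, as
in~\cite{HJZ,TN}, and retain only a power of its teeth, as in~\cite{TN}. The
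new step is a second run of iterative sparsification on the union of the
teeth. It takes the place of the structural analysis particular to $F$.

We do not prove that adding an arbitrary leaf preserves the property, which
would settle all forests, and the full conjecture remains open. Of the
thirteen complementary pairs of prime six-vertex graphs, five are listed as
settled in~\cite{TN}, and $P_6$ and $A$ give two more. Our theorems do not
cover the remaining six, which include $C_6$.

Section~\ref{sec:prelim} contains the general reductions.
Sections~\ref{sec:div} and~\ref{sec:two} carry out the two stages for
chains, and Sections~\ref{sec:comb} and~\ref{sec:leaf} do so for leaf
extensions.

\section{Preliminaries and general reductions}\label{sec:prelim}

Graphs are finite, simple, and nonempty, and copies are induced. An exponent
$O(1)$ depends only on the fixed graphs and on constants already chosen. It
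never depends on the host graph or on the parameters $x,y,z,k,\ell$.

A nonempty set $S$ is \emph{$y$-sparse} in $G$ if $G[S]$ has maximum degree
at most $y|S|$, and \emph{$y$-cosparse} if it is $y$-sparse in
$\overline G$. In either case it is \emph{$y$-restricted}. A single vertex
is $y$-restricted for every $y$.

A set $s$ \emph{splits} $X$ if $X\cap s$ and $X\setminus s$ are both
nonempty. It is \emph{$x$-pure on} $X$ if one of them has size at most
$x|X|$. A vertex outside $X$ is \emph{mixed on} $X$ if its neighbourhood
splits $X$, and \emph{pure on} $X$ otherwise; it is $x$-pure on $X$ if its
neighbourhood is. A pair $(X,Y)$ of disjoint sets is \emph{$x$-pure} if the
number of edges, or the number of nonedges, between them is at most
$x|X||Y|$.

\subsection{Quoted results}

\begin{theorem}[Alon--Pach--Solymosi~\cite{APS}]\label{thm:aps}
Substituting an Erd\H{o}s--Hajnal graph for a vertex of an
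Erd\H{o}s--Hajnal graph gives an Erd\H{o}s--Hajnal graph.
\end{theorem}

With the classical case of $P_4$, this covers all graphs on at most four
vertices.

\begin{theorem}[R\"odl~\cite{Rodl}]\label{thm:rodl}
For every $H$ and $y>0$ there is $\delta>0$ such that every $H$-free graph
$G$ has a $y$-restricted set of size at least $\delta|G|$.
\end{theorem}

\begin{theorem}[Buci\'c--Fox--Pham~\cite{BFP}]\label{thm:bfp}
If $J$ is Erd\H{o}s--Hajnal, there is $d$ such that, for $0<\lambda<1/2$,
every graph $G$ with fewer than $(\lambda^d|G|)^{|J|}$ labelled copies of $J$
has a $\lambda$-restricted set of size at least $\lambda^d|G|$.
\end{theorem}

The next result is the comb lemma, in the form recorded
in~\cite[Section~2]{Nguyen}, written for set systems.

\begin{theorem}[Chudnovsky--Scott--Seymour--Spirkl~\cite{CSSS}]\label{thm:comb}
Let $\mathcal M$ be a family of subsets of $B$, each of size at most
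$\Delta>0$, whose union has more than $20\sqrt{|B|\Delta}$ elements. Then,
for some $k\geq1$, there are $m_1,\ldots,m_k\in\mathcal M$ and
$D_1,\ldots,D_k\subseteq B$ with
\begin{equation}\label{eq:comb}
 |D_i|\geq|B|/k^2,\qquad D_i\subseteq m_i,\qquad
 D_i\cap m_j=\varnothing\quad(i\neq j).
\end{equation}
\end{theorem}

\begin{lemma}[Combs of bounded length]\label{lem:comb}
Let $0<x\leq1/2$ and $0<\gamma\leq1/6400$, and let $\mathcal M$ be a family
of subsets of $B\neq\varnothing$, each of size at most $\gamma|B|$. Either
some $B'\subseteq B$ with $|B'|\geq3|B|/4$ meets every member in at most
$x|B|/2$ elements, or \eqref{eq:comb} can be satisfied with
$\gamma^{-1/2}\leq k\leq2/x$.
\end{lemma}

\begin{proof}
For as long as possible, choose members that each cover more than $x|B|/2$
new elements. At most $2/x$ are chosen. If they cover at most $|B|/4$
elements, let $B'$ be the rest. Otherwise apply Theorem~\ref{thm:comb} to
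the chosen members. The lower bound on $k$ follows from
$|B|/k^2\leq\gamma|B|$.
\end{proof}

\subsection{Blockades and divisions}

A \emph{$(k,w)$-blockade} is a sequence of exactly $k$ disjoint nonempty
\emph{blocks}, each of size at least $w$; we call $k$ its \emph{length}. It
is \emph{complete}, \emph{anticomplete}, or \emph{$x$-pure} if every pair of
its blocks is.

\begin{definition}
For $0<x\leq1/2$, an \emph{$(x,d)$-division} of a set $V$ is an $x$-pure
$(k,|V|/k^d)$-blockade in $V$ with $2\leq k\leq1/x$. A graph $H$ is
\emph{divisible} if there is $d\geq1$ such that, for all such $x$, every
$H$-free graph with at least two vertices has an $(x,d)$-division.
\end{definition}

Divisibility is a variant of the purity property in~\cite{Nguyen}. Since
$\lfloor1/x\rfloor\geq x^{-1/2}$, an $x$-pure $(k,|V|/k^d)$-blockade with
$2\leq k\leq x^{-a}$, where $a\geq1$, contains an $(x,2ad)$-division of
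length $\min\{k,\lfloor1/x\rfloor\}$. We call this step \emph{truncation}.

\begin{lemma}[Two-sided purity]\label{lem:twosided}
If every vertex of $X$ is $x$-pure on $Y$ and every vertex of $Y$ is
$x$-pure on $X$, then $(X,Y)$ is $3x$-pure.
\end{lemma}

\begin{proof}
Choose $v\in X$ and $v'\in Y$ independently and uniformly. Let
$f,g\in\{0,1\}$ be the majority adjacencies of $v$ to $Y$ and of $v'$ to
$X$, with means $\alpha,\beta$. Each differs from the adjacency of $vv'$
with probability at most $x$. Hence
\[
 \min\{\alpha,1-\alpha\}\leq\alpha(1-\beta)+(1-\alpha)\beta
   =\Pr(f\neq g)\leq2x.
\]
The edge density is within $x$ of $\alpha$, and the lemma follows.
\end{proof}

The next lemma is a form of the layout argument
of~\cite[Theorem~6.1]{NSS7}.

\begin{lemma}[Lengthening]\label{lem:grow}
Let $d\geq1$ and let $\ell\geq2$ be an integer. Suppose that a
$(k_B,|B|/k_B^d)$-blockade with $k_B\geq2$ is chosen in every $B\subseteq V$
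with $|B|\geq|V|/\ell^d$. Then either
\begin{enumerate}[label=(\roman*)]
\item some chosen blockade is a $(k,|V|/k^{2d})$-blockade with $k\geq\ell$; or
\item there is an $(\ell,|V|/\ell^{2d})$-blockade in which every two blocks
lie in different blocks of some chosen blockade.
\end{enumerate}
If $\ell\leq1/x$ and the chosen blockades are $(x\ell^{-4d},d)$-divisions,
then $V$ has an $(x,d')$-division of length at least $\ell$, where $d'$
depends only on $d$.
\end{lemma}

\begin{proof}
Start with the family $\{V\}$. While the family has fewer than $\ell$
members, replace a largest member by the blocks chosen in it. The sum of
$|B|^{1/d}$ over the family never decreases, so the member replaced has size
at least $|V|/\ell^d$. If some replacement has at least $\ell$ blocks, (i)
holds. Otherwise all members have size at least $|V|/\ell^{2d}$, and we end
with (ii).

For the last assertion, in case (i) we have $k\leq x^{-4d-1}$, and we
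truncate. In case (ii), two blocks have at most $x\ell^{-4d}|V|^2$ edges, or
at most that many nonedges, between them. They are therefore $x$-pure.
\end{proof}

\subsection{Tight blockades and tame sets}

A blockade $(B_1,\ldots,B_\ell)$ is \emph{$\varepsilon$-tight} with
\emph{pattern} $\Pi$, a graph on $\{1,\ldots,\ell\}$, if the following holds
for all $i\neq j$ and $v\in B_i$: for all but at most $\varepsilon|B_j|$
vertices $v'\in B_j$, the pair $vv'$ is an edge exactly when $ij\in E(\Pi)$.

We shall often \emph{lift} a subgraph of $\Pi$ on $h\leq1/(2\varepsilon)$
vertices, as follows. Prescribe one vertex in some of its blocks, and specify
at least half of each of its other blocks. Then we can choose a vertex from
each specified set so that every pair containing a newly chosen vertex
agrees with $\Pi$. Indeed, when the choices are made one at a time, the
earlier vertices exclude less than half of the next block.

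\begin{lemma}[Tight blockades]\label{lem:tight}
If $H$ is divisible, there is $d$ such that, for every integer $\ell\geq2$,
every $H$-free graph $G$ with $|G|\geq\ell^d$ has a $(1/\ell)$-tight
$(\ell,|G|/\ell^d)$-blockade with blocks of equal size.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:grow}, with $x=\ell^{-6}$, gives an $\ell^{-6}$-pure blockade
with $\ell$ blocks of size at least $m=\lceil|G|/\ell^{O(1)}\rceil$. Let
$\Pi$ record the majority adjacencies. Call a pair of vertices in different
blocks \emph{wrong} if it disagrees with $\Pi$. Passing to random
$m$-subsets of the blocks, we may assume that all blocks have size $m$ and
that there are at most $\ell^{-4}m^2$ wrong pairs altogether. In each block,
at most $2\ell^{-3}m\leq m/4$ vertices lie in more than $m/(2\ell)$ wrong
pairs. Keep $\lceil m/2\rceil$ of the other vertices in each block.
\end{proof}

\begin{definition}
Let $0<c<1/2$. A set $s\subseteq V(M)$ is \emph{$c$-tame} in $M$ if
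$\hom(\Pi)\geq|\Pi|^c$ whenever $\Pi$ is the pattern of a $c$-tight blockade
in $M$ all of whose blocks are split by $s$.
\end{definition}

Tameness plays the role of wonderfulness in~\cite{HJZ}, and the following
counting argument is the one used there and in~\cite{NSS6}.

\begin{lemma}[Few splitters]\label{lem:few}
For every divisible $H$ and $0<c<1/2$ there is $d$ with the following
property. Let $0<y\leq c$, let $M$ be $H$-free, and let $(s_v:v\in Z)$ be a
finite family of $c$-tame sets in $M$. Then there is $X\subseteq V(M)$ with
$|X|\geq y^d|M|$ that either is $y^2$-restricted or is split by $s_v$ for at
most $y|Z|$ indices $v$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil y^{-1-3/c}\rceil$. If $M$ is too small for
Lemma~\ref{lem:tight}, take a single vertex. Otherwise take the blockade
given by that lemma. If some $s_v$ splits at least $y\ell$ blocks, the
pattern has a clique or stable set of order $t\geq y^{-3}$. The union of the
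corresponding blocks is $(1/t+1/\ell)$-restricted, and hence
$y^2$-restricted. If there is no such $s_v$, averaging gives a block split
by at most $y|Z|$ of the sets.
\end{proof}

\subsection{Iterative sparsification}

In this subsection $P$ and $M$ are graphs on the same set $V$, and a set is
restricted if it is restricted in either graph. The case of one graph is
$P=M$. The first lemma is the iteration of~\cite{NSS4} in the form we need.

\begin{lemma}[Sparsification]\label{lem:sparsify}
For every $H$, $a\geq2$, and $0<y_0<1/2$, there is $b\geq1$ with the
following property. Let $0<x\leq1/2$, let $M$ be $H$-free, and let some
blockades in $V$ be designated \emph{good}. Suppose that, for every
$y\in[x,y_0]$, every $y$-restricted set $U$ contains either
\begin{enumerate}[label=(S\arabic*)]
\item a $z$-restricted set of size at least $z^a|U|$, for some
      $z\in[x^a,y^2]$; or
\item a good $(k,|U|/k^a)$-blockade with $y^{-1/a}\leq k\leq x^{-a}$.
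\end{enumerate}
Then $V$ contains an $x$-restricted set of size at least $x^b|V|$, or a good
$(k,|V|/k^b)$-blockade with $2\leq k\leq x^{-b}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rodl}, there is a constant $D\geq2a$ such that $V$ has a
$y_0$-restricted set of size at least $2^{-D}|V|$. Put $b=a(D+1)$. We may
assume that $x\leq y_0$. Choose $y\in[x^a,y_0]$ minimal such that there is a
$y$-restricted set $U$ with $|U|\geq y^D|V|$. The minimum exists because
each of the finitely many sets $U$ qualifies on a closed set of values $y$.

If $y\leq x$, then $U$ gives the first conclusion. Otherwise (S1) is
excluded by minimality, since $z^ay^D\geq z^{a+D/2}\geq z^D$. The blocks in
(S2) have size at least $y^D|V|/k^a\geq|V|/k^b$.
\end{proof}

\begin{proposition}[Criterion for a pair of graphs]\label{prop:criterion}
Let $\mathcal P$ be a class of pairs $(P,M)$, with $M$ always $H$-free, that
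is closed under restriction to subsets of the vertex set. Suppose that there
are $d,y_0>0$ with the following property. Whenever $0<y\leq y_0$,
$(P,M)\in\mathcal P$, and $Q\in\{P,M\}$, there is $X\subseteq V$ with
$|X|\geq y^d|V|$ such that either $X$ is $y^2$-restricted, or at least
$(1-3y)|V|$ vertices outside $X$ are pure on $X$ in $Q$. Then there is $c>0$
such that $\max\{\hom(P),\hom(M)\}\geq|V|^c$ throughout $\mathcal P$.
\end{proposition}

\begin{proof}
Call a blockade good if it is complete or anticomplete in $P$ or in $M$. Let
$y$ be small, and let $U$ be $y$-sparse in
$R\in\{P,\overline P,M,\overline M\}$. Apply the hypothesis to any
$U'\subseteq U$ with $|U'|\geq|U|/2$, taking $Q\in\{R,\overline R\}$. The
first alternative gives (S1). In the second, at most $y|U|$ vertices of $U$
are complete to $X$ in $R$. So $X$ is anticomplete in $R$ to a set
$Z\subseteq U'\setminus X$ with $|Z|\geq|U'|-4y|U|$. Starting from $U'=U$,
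record $X$ and replace $U'$ by $Z$. Since $y$ is small, this can be done
$\lceil y^{-1/2}\rceil$ times, and it gives (S2). Thus
Lemma~\ref{lem:sparsify} applies; let $b$ be its constant.

Put $n=|V|$, $\tau=1/(4b)$, and
$f(V)=\alpha(P)\omega(P)\alpha(M)\omega(M)$, where $\alpha$ and $\omega$ are
the stability and clique numbers. We prove $f(V)\geq n^\tau$ by induction,
which gives $c=\tau/4$. The claim is clear for $n\leq2^{4b}$. Otherwise put
$x=n^{-1/(2b)}<1/4$. An $x$-restricted set of size at least
$x^bn=\sqrt n\geq1/x$ contains, greedily, a clique or stable set of order at
least $1/(2x)\geq n^\tau$. For a good $(k,n/k^b)$-blockade $(B_i)$, one
factor of $f(V)$ is at least the sum of its values on the blocks, and the
other factors are monotone. Hence
\[
          f(V)\geq\sum_i f(B_i)\geq k(n/k^b)^\tau\geq n^\tau.\qedhere
\]
\end{proof}

\section{Set systems omitting a chain}\label{sec:div}

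Let $C=(c_1,\ldots,c_n)$ be a chain. A set $s\subseteq V(G)$ \emph{omits}
$C$ if $G$ has no copy of $C$ with $c_1$ in $s$ and all other vertices
outside $s$. For $n\geq2$, put $C'=(c_2,\ldots,c_n)$. The definition of a
chain gives the following reduction.
\begin{equation}\label{eq:reduce}
\parbox{0.85\textwidth}{If $s$ omits $C$, $v\in s$, and
$R\cap s=\varnothing$, then $N(v)\cap R$ or $R\setminus N(v)$ omits $C'$ in
$G[R]$.}
\end{equation}
The first set is the relevant one when $c_1c_2$ is an edge, and the second
when it is not.

\begin{proposition}[Set-system dichotomy]\label{prop:system}
For every chain $C$ there is $d\geq1$ with the following property. Let
$0<x\leq1/2$, and let $\mathcal S$ be a family of sets omitting $C$ in a
graph $G$. Then either $G$ has an $(x,d)$-division, or some set of size at
least $|G|/2^d$ has every member of $\mathcal S$ $x$-pure on it. The first
outcome holds if some $s\in\mathcal S$ has $|G|/3\leq|s|\leq2|G|/3$.
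\end{proposition}

We isolate the part of the induction that will be used again in
Section~\ref{sec:comb}.

\begin{lemma}[Purifying a blockade]\label{lem:purify}
Suppose that Proposition~\ref{prop:system} holds for $C$. Let $0<x\leq1/2$,
and let $(D_1,\ldots,D_k)$ be a $(k,w)$-blockade with $2\leq k\leq3/x$.
Suppose that, for every $i$ and every vertex $v$ in another block,
$N(v)\cap D_i$ or $D_i\setminus N(v)$ omits $C$ in $G[D_i]$. Then the union
of the blocks contains an $x$-pure $(k',w/(k')^{O(1)})$-blockade with
$k\leq k'\leq3/x$.
\end{lemma}

\begin{proof}
Let $d$ be the constant for $C$, and put $\xi=x/3$. Fix $i$. Apply
Proposition~\ref{prop:system}, with parameter $\xi k^{-4d}$, to every
$B\subseteq D_i$ with $|B|\geq|D_i|/k^d$, using the traces on $B$ of the
given sets. If we always obtain a division, Lemma~\ref{lem:grow} gives a
$(\xi,O(1))$-division of $D_i$ of length at least $k$, as required.
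Otherwise there is $D_i'\subseteq D_i$ with $|D_i'|\geq w/k^{2d}$ on which
every vertex of the other blocks is $\xi$-pure. If this happens for every
$i$, then $(D_1',\ldots,D_k')$ is $x$-pure by Lemma~\ref{lem:twosided}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
We use induction on $|C|$. If $|C|=1$, every member of $\mathcal S$ is empty
and the second outcome holds. Let $|C|\geq2$, and put $V=V(G)$ and
$\gamma=1/6400$.

Suppose first that some $s\in\mathcal S$ and its complement $R=V\setminus s$
both have size at least $\gamma|V|$. By \eqref{eq:reduce}, the vertices of
$s$ define sets omitting $C'$ in $G[R]$. Apply the induction hypothesis to
them. A division of $R$ is a division of $V$ with a larger exponent.
Otherwise every vertex of $s$ is $x$-pure on some $B\subseteq R$ with
$|B|\geq|V|/2^{O(1)}$. At least half of the vertices of $s$ have the same
majority adjacency to $B$. Together with $B$, they form a division of length
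two. This also proves the last assertion.

We may now assume that each $s\in\mathcal S$ has either $|s|<\gamma|V|$ or
$|V\setminus s|<\gamma|V|$. Apply Lemma~\ref{lem:comb} to the small members
of $\mathcal S$, and separately to the small complements of members. If both
applications give a set $B'$, the intersection of the two sets has size at
least $|V|/2$, and every member of $\mathcal S$ is $x$-pure on it.

Otherwise we obtain $D_1,\ldots,D_k$ as in \eqref{eq:comb}, with
$80\leq k\leq2/x$. For all distinct $i,j$, some $s\in\mathcal S$ contains
$D_j$ and is disjoint from $D_i$: take $m_j$ in the first application, or
$V\setminus m_i$ in the second. By \eqref{eq:reduce},
Lemma~\ref{lem:purify} applies to these sets with the chain $C'$ and
$w=|V|/k^2$. Truncating the resulting blockade gives an $(x,O(1))$-division.
\end{proof}

\begin{corollary}\label{cor:divisible}
Every chain is divisible.
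\end{corollary}

\begin{proof}
In a $C$-free graph $G$ with $|G|\geq2$, every set omits $C$. Apply
Proposition~\ref{prop:system} to one set of size $\lfloor|G|/2\rfloor$.
\end{proof}

\section{Two graphs on one vertex set}\label{sec:two}

Throughout this section, $H=(c_1,\ldots,c_h)$ is a chain with $h\geq5$, and
all chains with fewer vertices are assumed to be Erd\H{o}s--Hajnal.

\subsection{Homogeneous transversals}

\begin{lemma}[Changing one pair]\label{lem:toggle}
There are an edge $e$ and a nonedge $f$ of $H$ such that $H-e$ and $H+f$ are
Erd\H{o}s--Hajnal.
\end{lemma}

\begin{proof}
Let $i\leq h-2$, and reverse the adjacency of $c_ic_{i+1}$. Each of
$c_1,\ldots,c_i$ is now pure on $\{c_{i+1},\ldots,c_h\}$. The new graph is
thus obtained by substituting a chain on $h-i$ vertices into a chain on
$i+1$ vertices, and it is Erd\H{o}s--Hajnal by Theorem~\ref{thm:aps}.

This proves the lemma unless the pairs $c_ic_{i+1}$ with $i\leq h-2$ are all
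edges or all nonedges. By complementation, assume that they are all edges.
Take $e=c_1c_2$ and $f=c_1c_4$. In $H+f$, both $c_1$ and $c_3$ have
neighbourhood $\{c_2,c_4\}$. Hence $H+f$ is obtained from the chain $H-c_1$
by substituting a two-vertex graph for $c_3$.
\end{proof}

\begin{lemma}[From a transversal to the pattern]\label{lem:transversal}
There is $c>0$ with the following property. Let $(B_i)$ be a $1/(2h)$-tight
blockade with pattern $\Pi$ in an $H$-free graph. If there are vertices
$b_i\in B_i$ that form a clique or stable set, then $\hom(\Pi)\geq|\Pi|^c$.
\end{lemma}

\begin{proof}
Suppose that the $b_i$ form a stable set and that $\Pi$ contains $H+f$, with
$f$ on the pair $ij$. Lift this copy, prescribing $b_i$ and $b_j$. The
result is a copy of $H$, a contradiction. So $\Pi$ is $(H+f)$-free.
Similarly, if the $b_i$ form a clique, then $\Pi$ is $(H-e)$-free. Apply
Lemma~\ref{lem:toggle}.
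\end{proof}

\subsection{The induction on the chain}

Let $P,M$ be graphs on the same set $V$. A \emph{$(P,M)$-copy} of a chain
$C$ is an injection $V(C)\to V$ under which the pairs containing the first
vertex of $C$ have the correct adjacency in $P$, and all other pairs have
the correct adjacency in $M$.

\begin{proposition}[Two-graph theorem]\label{prop:two}
For every chain $C$ with at most $h$ vertices, there is $c>0$ such that the
following hold for every $H$-free graph $M$.
\begin{enumerate}[label=(\alph*)]
\item If $P$ is a graph on $V(M)$ and there is no $(P,M)$-copy of $C$, then
      $\max\{\hom(P),\hom(M)\}\geq|M|^c$.
\item Every set that omits $C$ in $M$ is $c$-tame in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We show that (a) implies (b), and then prove (a) by induction on $|C|$.

\medskip\noindent\emph{From (a) to (b).}
Let $s$ omit $C$ and split every block of a $1/(2h)$-tight blockade $(B_i)$
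with pattern $\Pi$. By lifting, $\Pi$ is $H$-free. There is a set $I$ of at
least half the indices such that either $|B_i\setminus s|\geq|B_i|/2$ for
all $i\in I$, or $|B_i\cap s|\geq|B_i|/2$ for all $i\in I$.

In the first case, $\Pi[I]$ is $C$-free. Otherwise we could lift a copy of
$C$, prescribing its first vertex in $s$ and choosing the others outside
$s$. Now apply (a) with both graphs equal to $\Pi[I]$.

In the second case, choose $b_i\in B_i\setminus s$ for each $i\in I$, and
let $M'$ be the graph on $I$ in which $ij$ is an edge when $b_ib_j$ is. This
graph is $H$-free. There is no $(\Pi[I],M')$-copy of $C$. Indeed, given one,
we could prescribe the vertices $b_i$ for all but its first vertex and lift
the first vertex into $s$. By (a), either $\Pi[I]$ or $M'$ has a clique or
stable set of order at least $|I|^c$. If it lies in $M'$, apply
Lemma~\ref{lem:transversal} to the corresponding blocks.

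In all cases $\hom(\Pi)\geq(|\Pi|/2)^{c'}$ for a constant $c'>0$. Since
$\hom(\Pi)\geq2$ when $|\Pi|\geq2$, this gives (b) after decreasing $c$.

\medskip\noindent\emph{The inductive step for (a).}
For $|C|=1$ the statement is vacuous, and for $|C|=2$ the graph $P$ is
complete or edgeless. Let $|C|\geq3$. Write $C'$ and $C''$ for the chains
obtained by deleting the first vertex and the first two vertices. By
induction, (b) holds for both. After complementing $P$ if necessary, the
hypothesis reads as follows.
\begin{equation}\label{eq:nocopy}
\parbox{0.85\textwidth}{For no copy of $C'$ in $M$ is there a further vertex
whose only $P$-neighbour in the copy is its first vertex.}
\end{equation}
We verify the hypothesis of Proposition~\ref{prop:criterion} for the class
of such pairs. Let $y$ be small and $n=|V|$. We may assume that
$n\geq2y^{-4}$, since otherwise a single vertex will do.
Lemma~\ref{lem:few} is available by Corollary~\ref{cor:divisible}.

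Suppose that $Q=P$. Choose $B\subseteq V$ with $|B|=\lfloor yn\rfloor$. By
\eqref{eq:nocopy}, the sets $N_P(v)\cap B$ with $v\notin B$ omit $C'$ in
$M[B]$, so they are tame. Lemma~\ref{lem:few} gives $X\subseteq B$ with
$|X|\geq y^{O(1)}n$. Either $X$ is $y^2$-restricted in $M$, or at least
$(1-2y)n$ vertices outside $B$ are pure on $X$ in $P$.

Suppose that $Q=M$. Put $\eta=y^2/2$ and start with $B=V$. While $|B|>yn$,
look for a \emph{pivot}: a vertex of $B$ with at least $\eta|B|$ neighbours
and at least $\eta|B|$ nonneighbours in $P[B]$. If there is none, then at
least half the vertices of $B$ have fewer than $\eta|B|$ neighbours, or at
least half have fewer than $\eta|B|$ nonneighbours. They form a
$y^2$-restricted set in $P$ of size at least $yn/2$, and we are done. If
there is a pivot, replace $B$ by the set of its nonneighbours in $P[B]$.

The process ends with $\eta yn\leq|B|\leq yn$. Each step removes at least
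$\eta yn$ vertices, so there are at most $2y^{-3}\leq yn$ pivots. Let $Z$
consist of the vertices outside $B$ that are not pivots; thus
$|Z|\geq(1-2y)n$. Every $v\in Z$ is adjacent in $P$ to a pivot that has no
$P$-neighbour in $B$. By \eqref{eq:nocopy}, $M$ has no copy of $C'$ with
first vertex $v$ and all other vertices in $B$. Hence $N_M(v)\cap B$ or
$B\setminus N_M(v)$ omits $C''$ in $M[B]$, and is tame.
Lemma~\ref{lem:few} gives $X\subseteq B$ with $|X|\geq y^{O(1)}n$. Either
$X$ is $y^2$-restricted in $M$, or at least $(1-3y)n$ vertices of $Z$ are
pure on $X$ in $M$.

Proposition~\ref{prop:criterion} now gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Use induction on $|H|$, the case $|H|\leq4$ being known. For $|H|\geq5$ and
an $H$-free graph $G$, apply Proposition~\ref{prop:two}(a) with $C=H$ and
$P=M=G$.
\end{proof}

\section{Guarded blockades and the comb conclusion}\label{sec:comb}

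Let $H,r,u$ satisfy the hypotheses of Theorem~\ref{thm:leaf}, with $H-r$
Erd\H{o}s--Hajnal. Put $T=\overline H$ and $h=|T|$. We can write
$V(T)=\{r,u,p,p'\}\cup Y$, with a vertex $q\in Y$, so that in $T$:
\begin{itemize}
\item $r$ is adjacent to every other vertex except $u$;
\item the neighbours of $u$ are $p$ and $p'$;
\item $pq$ is the only edge between $\{p,p'\}$ and $Y$.
\end{itemize}
The graph $T-r$ and its induced subgraphs are Erd\H{o}s--Hajnal. Our aim in
this section is to prove that $T$ is divisible.

\subsection{Stems in restricted sets}

Let $J$ be a graph with a specified root. A \emph{$J$-stem} for a set $L$ is
a set $R$, disjoint from $L$, such that $R\cup\{v\}$ induces a copy of $J$
rooted at $v$ for every $v\in L$. We use $J=T-r$ rooted at $u$, and $J=T[Y]$
rooted at $q$; in the second case we just say \emph{stem}.
Theorem~\ref{thm:bfp}, followed by averaging over the copies of $J$ minus
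its root, gives $d_0$ such that the following holds for both choices of $J$.
\begin{equation}\label{eq:stem}
\parbox{0.85\textwidth}{For $0<\lambda<1/2$, every graph $G$ has a set $L$
of size at least $\lambda^{d_0}|G|$ that is $\lambda$-restricted or has a
$J$-stem.}
\end{equation}

An ordered pair $(L,L')$ of disjoint sets is \emph{guarded} if $L$ has a
stem that is disjoint from and anticomplete to $L'$. A blockade is
\emph{guarded} if every two of its blocks are complete to each other or are
guarded in both orders. These properties pass to subsets of the blocks.

Part (i) of the next lemma is the leaf argument of~\cite{NSS4}.

\begin{lemma}[Blockades in a restricted set]\label{lem:restricted}
There is $z_0>0$ with the following property. Let $G$ be $T$-free and let
$0<\lambda\leq z\leq z_0$. Let $U\subseteq V(G)$ be partitioned into at most
$N$ parts, each of size at most $z|U|$. Put $m=\lceil z^{-1/4}\rceil$ and
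$w=\lambda^{d_0}|U|/(4N)$, and suppose that $U$ contains no
$\lambda$-restricted set of size at least $w$.
\begin{enumerate}[label=(\roman*)]
\item If $U$ is $z$-cosparse, it contains a complete $(m,w)$-blockade.
\item If $U$ is $z$-sparse, it contains an $(m,w)$-blockade $(L_i)$ with
stems $R_i$ such that the sets $L_i\cup R_i$ lie in distinct parts, one part
each, and $R_i$ is anticomplete to $L_j$ whenever $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We perform $m$ rounds, keeping a reservoir $U'\subseteq U$ with
$|U'|\geq|U|/2$; initially $U'=U$. In round $i$, some part meets $U'$ in at
least $|U|/(2N)$ vertices. Inside this intersection, \eqref{eq:stem} gives a
set $L_i$ of size at least $2w$ with a $J$-stem $R_i$. Delete that whole
part from $U'$.

For (i), take $J=T-r$, and also delete every vertex with a nonneighbour in
$R_i$. The remaining reservoir is complete to $L_i$. Indeed, if one of its
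vertices were nonadjacent to $v\in L_i$, it could play $r$ and extend
$R_i\cup\{v\}$ to a copy of $T$.

For (ii), take $J=T[Y]$. Also delete every vertex with a neighbour in $R_i$,
and every vertex with more than $\sqrt z\,|L_i|$ neighbours in $L_i$. By
counting edges, there are at most $\sqrt z\,|U|$ vertices of the latter
kind.

In either case a round deletes at most $(h+2)\sqrt z\,|U|$ vertices, so all
$m$ rounds can be performed when $z_0$ is small. This proves (i). In (ii),
$R_i$ is already anticomplete to $L_j$ for $j>i$. Finally, delete from each
$L_i$ the neighbours of the stems $R_j$ with $j>i$. This removes at most
$mh\sqrt z\,|L_i|\leq|L_i|/2$ vertices.
\end{proof}

When no partition is given, we apply the lemma with $\lambda=z^2$ and an
arbitrary partition into at most $3/z$ parts. Such a partition exists if
$z|U|\geq1$, and otherwise a single vertex serves as a restricted set. Thus,
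for $z\leq z_0$:
\begin{equation}\label{eq:local}
\parbox{0.85\textwidth}{Every $z$-restricted set $U$ in a $T$-free graph
contains a $z^2$-restricted set of size at least $z^{O(1)}|U|$, or a guarded
$(\lceil z^{-1/4}\rceil,z^{O(1)}|U|)$-blockade. If $U$ is $z$-cosparse, the
blockade may be taken to be complete.}
\end{equation}
Lemma~\ref{lem:sparsify}, with the guarded blockades designated good, gives
the following.

\begin{corollary}\label{cor:guarded}
There is $b\geq1$ such that, for $0<\eta\leq1/2$, every $T$-free graph $G$
has an $\eta$-restricted set of size at least $\eta^b|G|$, or a guarded
$(k,|G|/k^b)$-blockade with $2\leq k\leq\eta^{-b}$.
\end{corollary}

\subsection{The comb conclusion}

An \emph{equipped $(k,w)$-comb} consists of a $(k,w)$-blockade
$(D_1,\ldots,D_k)$ of \emph{teeth} and distinct further vertices
$r_0,u_1,\ldots,u_k$. Here $r_0$ is complete to every tooth and nonadjacent
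to every $u_i$, while $u_i$ is complete to $D_i$ and anticomplete to the
other teeth.

\begin{lemma}[Comb conclusion]\label{lem:combconclusion}
There are $\delta>0$ and $k_0$ with the following property. Let
$0<x\leq1/2$ and $k_0\leq k\leq2/x$. The union of the teeth of an equipped
$(k,w)$-comb in a $T$-free graph contains either a $k^{-8}$-restricted set
of size at least $w/k^{O(1)}$, or an $x$-pure $(k',w/(k')^{O(1)})$-blockade
with $k^\delta\leq k'\leq3/x$.
\end{lemma}

\begin{proof}
We may assume that $w$ is an integer and that every tooth has size $w$. Let
$W$ be the union of the teeth. With $b$ as in Corollary~\ref{cor:guarded},
put
\[
 \eta=k^{-1/(20b^2)},\qquad \ell=\lceil1/\eta\rceil\leq\eta^{-2},
 \qquad \delta=1/(80b^2).
\]
We take $k_0$ large enough for all the estimates below.

We first obtain either a conclusion of the lemma, or sets $L_1,\ldots,L_m$
with the following properties:
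\begin{enumerate}[label=(G\arabic*)]
\item $k^\delta\leq m\leq k$, and the sets lie in distinct teeth, one tooth
      each, and have size at least $w/k^{O(1)}$;
\item for $i\neq j$, either $L_j$ is complete to $L_i$, or $L_j$ has a stem
      in $W$ that avoids the tooth containing $L_i$ and is anticomplete to
      $L_i$.
\end{enumerate}
Apply Corollary~\ref{cor:guarded} to $G[B]$ for every $B\subseteq W$ with
$|B|\geq|W|/\ell^b$.

Suppose that some application gives an $\eta$-restricted set $U$. Then
$|U|\geq\eta^{3b}|W|\geq k^{4/5}w$. The teeth partition $U$ into at most $k$
parts, each of size at most $w\leq\eta|U|$. Apply
Lemma~\ref{lem:restricted} with $z=\eta$, $\lambda=k^{-8}$, and $N=k$,
noting that $\eta^{-1/4}=k^\delta$. A restricted set or a complete blockade
is a conclusion of the lemma, and outcome (ii) gives (G1) and (G2).

Otherwise every application gives a guarded blockade. By
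Lemma~\ref{lem:grow}, $G[W]$ has a guarded blockade with $\ell$ blocks, each
of size at least $\eta^{4b^2}|W|=k^{4/5}w$. Fix a stem for each guarded
ordered pair of blocks. These stems contain at most $h\ell^2$ vertices
altogether. Each block meets at least $k^{4/5}/2$ teeth in at least
$k^{-1/5}w/2$ vertices, and $k^{4/5}/2>h\ell^2+\ell$. We can therefore
assign such teeth to the blocks so that they are distinct and contain no
stem vertex. Intersecting each block with its tooth gives (G1) and (G2).

Let $C$ be the two-vertex chain $(p,p')$, with its adjacency in $T$. We
claim that $N(v)\cap L_i$ omits $C$ in $G[L_i]$ whenever $v\in L_j$ and
$j\neq i$. This is clear if $v$ is complete to $L_i$. Otherwise let $R$ be
the stem from (G2), and let $D_t$ be the tooth containing $L_i$. Suppose
that $L_i$ contains a copy $(v_1,v_2)$ of $C$ with $v$ adjacent to $v_1$ and
not to $v_2$. Then
\[
             (r,u,p,p',q)\longmapsto(r_0,u_t,v_1,v_2,v),
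\]
with $Y\setminus\{q\}$ mapped to $R$, is a copy of $T$. This proves the
claim. (For $H=F$ it is an instance of the one-edge rectangle lemma
of~\cite{TN}.) Lemma~\ref{lem:purify} now gives the required $x$-pure
blockade.
\end{proof}

\begin{proposition}\label{prop:Tdiv}
The graph $T$ is divisible.
\end{proposition}

\begin{proof}
Let $G$ be $T$-free and $0<x\leq1/2$. We verify the hypothesis of
Lemma~\ref{lem:sparsify}, with the $x$-pure blockades designated good and
with $y_0$ small. Let $U$ be $y$-restricted, where $x\leq y\leq y_0$. If $U$
is $y$-cosparse, use \eqref{eq:local}. So assume that $U$ is $y$-sparse.

Consider $U'\subseteq U$ with $|U'|\geq|U|/2$. If $U'$ is $y^2$-sparse, (S1)
holds. Otherwise choose $r_0\in U'$ such that $B=N(r_0)\cap U'$ has size
more than $y^2|U'|$. Let $Z$ consist of the vertices of
$U'\setminus(B\cup\{r_0\})$ with at most $\sqrt y\,|B|$ neighbours in $B$.
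Counting edges gives $|Z|\geq|U'|-3\sqrt y\,|U|$. Apply
Lemma~\ref{lem:comb} to the sets $N(v)\cap B$, $v\in Z$, with
$\gamma=\sqrt y$.

Its second outcome is an equipped comb with $y^{-1/4}\leq k\leq2/x$ teeth,
each of size at least $|B|/k^2\geq|U|/k^{11}$. Since
$x^{16}\leq k^{-8}\leq y^2$, Lemma~\ref{lem:combconclusion} then gives (S1)
or (S2). In its first outcome, every vertex of $Z$ has at most $x|B'|$
neighbours in $B'$, and $|B'|\geq y^2|U|/4$. Starting from $U'=U$, record
$B'$ and replace $U'$ by $Z$. Unless we stop with (S1) or (S2), this can be
done $\lceil y^{-1/4}\rceil$ times, and the recorded sets give (S2).

Now let $|G|\geq2$, and use the conclusion of Lemma~\ref{lem:sparsify} with
$x^3$ in place of $x$. A good blockade gives an $(x,O(1))$-division by
truncation. Otherwise there is an $x^3$-restricted set $S$ with
$|S|\geq x^{O(1)}|G|$. If $|S|\geq2/x$, any $\lfloor1/x\rfloor$ disjoint
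subsets of $S$ of size $\lfloor x|S|\rfloor$ form such a division. If
$|S|<2/x$, then $|G|\leq x^{-O(1)}$, and we truncate the blockade of all
singletons.
\end{proof}

\section{Mixed vertices and the leaf extension}\label{sec:leaf}

We keep the notation of Section~\ref{sec:comb}. The next proof uses the
device of two special vertices from~\cite[Lemma~2.1]{HJZ}.

\begin{lemma}[Neighbourhoods are tame]\label{lem:tame}
There is $c>0$ such that, if $G$ is $T$-free, $B\subseteq V(G)$, and
$v\in V(G)\setminus B$, then $N(v)\cap B$ is $c$-tame in $G[B]$.
\end{lemma}

\begin{proof}
We first define a graph $K$ with two special vertices.
\begin{itemize}
\item Suppose that $pp'\notin E(T)$. Form $Y^*$ from $T[Y\cup\{p\}]$ by
substituting a copy $Y_1$ of $T[Y]$ for $p$, and let $q_1$ be the copy of
$q$ in $Y_1$. Form $K$ from $T[\{r,u,p,p',q\}]$ by deleting the edge $pq$
and substituting $Y^*$ for $q$. The special vertices are $q_1$ and $p$.
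\item Suppose that $pp'\in E(T)$. Form $K$ from $T-u$ by substituting a copy
$T_1$ of $T-r$ for $p$, and let $u_1$ be the copy of $u$ in $T_1$. The
special vertices are $u_1$ and $p'$.
\end{itemize}
In both cases $K$ is Erd\H{o}s--Hajnal by Theorem~\ref{thm:aps}. In the
first, $p$ and $p'$ are twins in the five-vertex graph used. In the second,
$T-u$ consists of $T-r-u$ and a vertex complete to it.

Let $v$ be mixed on every block of a $1/(2|K|)$-tight blockade in $G[B]$
with pattern $\Pi$. There is a set $I$ of at least half the indices such
that $v$ is adjacent to at least half of each block in $I$, or nonadjacent
to at least half of each. As in Proposition~\ref{prop:two}, it suffices to
show that $\Pi[I]$ is $(T-r)$-free or $K$-free.

In the first case, suppose that $\Pi[I]$ contains $T-r$. Lift this copy,
prescribing a nonneighbour of $v$ for $u$ and choosing neighbours of $v$
elsewhere. With $v$ playing $r$, we obtain $T$, a contradiction.

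In the second case, suppose that $\Pi[I]$ contains $K$. Lift this copy,
prescribing neighbours $b_1,b_2$ of $v$ for the special vertices, in the
order listed, and choosing nonneighbours of $v$ elsewhere. If $b_1b_2$ has
the same adjacency as $pp'$ in $T$, then
$(u,p,p')\mapsto(v,b_1,b_2)$ gives a copy of $T$ together with the lifts of
$r$ and of the original set $Y$. Suppose that it has the opposite adjacency.
If $pp'\notin E(T)$, then $b_1b_2$ is an edge, and the lifts of $r,u,p,p'$
and $Y_1$ induce $T$. If $pp'\in E(T)$, then $b_2$ is adjacent to the whole
lift of $T_1$ except $b_1$, and these vertices induce $T$. Each possibility
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaf}]
We apply Proposition~\ref{prop:criterion} to the pairs $(G,G)$ with $G$
$T$-free. Let $y$ be small and $n=|G|$. We may assume that $n\geq1/y$, since
otherwise a single vertex will do. Choose $B\subseteq V(G)$ with
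$|B|=\lfloor yn\rfloor$. By Proposition~\ref{prop:Tdiv} and
Lemma~\ref{lem:tame}, Lemma~\ref{lem:few} applies to the sets $N(v)\cap B$
with $v\notin B$. It gives $X\subseteq B$ with $|X|\geq y^{O(1)}n$ such that
either $X$ is $y^2$-restricted, or at least $(1-2y)n$ vertices outside $B$
are pure on $X$. Hence $T$ is Erd\H{o}s--Hajnal, and so is $H=\overline T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take a chain in which $c_1c_2,c_2c_3,c_3c_4$ are nonedges. The nonneighbours
of $c_2$ are $c_1$ and $c_3$, and $c_3c_4$ is the only nonedge between them
and $N(c_2)$. Theorems~\ref{thm:chain} and~\ref{thm:leaf} therefore allow a
leaf to be added at $c_2$. The chain $\overline{P_n}$ gives $F_n$.

For $A$, take $r=e$ and $u=a$. The nonneighbours of $a$ are $c$ and $f$, and
$df$ is the only nonedge between them and $\{b,d\}$. In $A-e$ the vertices
$a$ and $c$ are twins, so $A-e$ is Erd\H{o}s--Hajnal by
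Theorem~\ref{thm:aps}. Now apply Theorem~\ref{thm:leaf}.
\end{proof}

\end{document}
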